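\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sE{{\cal E}}
\def\sF{{\cal F}}
\def\sG{{\cal G}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf Uniform Parabolic Boundary Harnack Principle for Symmetric Jump Processes in General Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a boundary Harnack principle for caloric functions of symmetric jump processes which holds in every open set, with a constant independent of the set and with no waiting time. It is the elliptic inequality $u(x)v(y)\le c\,u(y)v(x)$ with products replaced by convolutions in time. It follows from a two-sided factorization of caloric functions, which also yields matching bounds for Dirichlet heat kernels. For L\'evy densities comparable to a radially decreasing function, our assumption is necessary and sufficient for this factorization.
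\end{abstract}

\section{Introduction}

A boundary Harnack principle says that the way in which a nonnegative solution vanishes at the boundary is determined by the domain and not by the solution. For non-local operators the elliptic theory needs no regularity of the domain at all. After the work of Bogdan \cite{B} on Lipschitz domains, Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1} proved the principle for rotationally symmetric stable processes in all open sets, with a constant independent of the set. Kim, Song and Vondra\v{c}ek \cite{KSV} obtained this uniform principle for a large class of L\'evy processes. Results in arbitrary open sets were later proved for Feller processes in duality \cite{BKK2}, unimodal L\'evy processes \cite{GK}, operators in non-divergence form \cite{RS}, and Hunt processes on metric measure spaces \cite{CC}.

The parabolic theory has remained tied to geometry. For second order equations, see \cite{FGS}. For non-local equations, a parabolic boundary Harnack inequality under an interior cone condition is proved in \cite{FRS}, and caloric functions of the fractional Laplacian in Lipschitz sets are studied in \cite{ABR}. Sharp estimates of Dirichlet heat kernels are known in $C^{1,1}$ sets \cite{CKS1}, in $\kappa$-fat sets \cite{BGR, CKS2, CKSV} and in certain horn-shaped regions \cite{CKW}. General sets present a difficulty with no elliptic counterpart. In a thin set $U$ the survival probability decays like $e^{-t\lambda_1(U)}$, where the principal eigenvalue $\lambda_1(U)$ is arbitrarily large. An argument that changes $t$ by a constant factor, enlarges $U$, or replaces a survival probability by a mean exit time therefore loses an unbounded factor.

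Our aim is to show that a uniform parabolic boundary Harnack principle nevertheless holds in all open sets, with no such loss.

Let $d\ge1$ and let $j:(0,\infty)\to(0,\infty)$ be non-increasing, with $\int_{\R^d}(1\wedge|z|^2)j(|z|)dz<\infty$. Let $J$ be a symmetric Borel function such that, for some $\gamma\ge1$,
\begin{equation}\label{e:J}
\gamma^{-1}j(|x-y|)\le J(x,y)\le\gamma\, j(|x-y|),\qquad x\ne y .
\end{equation}
Throughout, $X$ is a conservative Hunt process on $\R^d$ associated with the Dirichlet form
$$
\sE(f,f)=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy,\qquad \sF=\{f\in L^2(\R^d):\sE(f,f)<\infty\}.
$$
We suppose that, from every starting point, $X$ has a transition density and the L\'evy system $(J(x,y)dy,dt)$. This is automatic if $J(x,y)$ depends only on $y-x$ and $\int j(|z|)dz=\infty$, by \cite[Theorem 27.7]{Sa}. It also holds for the mixed stable-like processes with measurable kernels of \cite{CK}. Our quantitative assumption is the following.

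\medskip\noindent
{\bf (H):} For some $a\ge1$ and $\beta\in(0,2)$,
\begin{eqnarray*}
{\rm (USC)}\qquad & j(\rho)\le a\,(r/\rho)^{d+\beta}j(r),\quad & 0<\rho\le r\le1,\\
{\rm (TC)}\qquad & j(r)\le a\,j(r+1),\quad & r\ge1 .
\end{eqnarray*}
We write ${\bf (H_\infty)}$ for the stronger condition that (USC) holds for all $0<\rho\le r<\infty$. No lower scaling condition is imposed. Thus {\bf (H)} covers the processes of \cite{KSV}, and also geometric stable processes, whose transition densities are unbounded for small times. Put
$$
\Phi(r):=\frac1{|B(0,r)|\,j(r)},\qquad k_r(z):=j(r\vee|z|),\qquad (f*g)(t):=\int_0^tf(s)g(t-s)\,ds .
$$
For an $\alpha$-stable process, $\Phi(r)$ is a multiple of $r^\alpha$. For an open set $D$ we denote by $\tau_D$ the exit time, by $P^D_t$ and $p_D(t,x,y)$ the killed semigroup and its density, and by $K_D(t,x,y)$ the parabolic Poisson kernel. Precise definitions, including that of a regular caloric function, are in Section \ref{s:pre}. Here is our main result.

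\begin{thm}\label{t:main}
Suppose that {\bf (H)} holds and let $T>0$. There is $c=c(T,a,\beta,\gamma,d)$ with the following property. Let $D\subset\R^d$ be any open set, $z_0\in\R^d$, $r\in(0,1]$, $B=B(z_0,r)$, $t_0=T\Phi(r)$ and $x_1,x_2\in D\cap B(z_0,r/2)$.
\begin{itemize}
\item[(i)] If $u,v\ge0$ are regular caloric in $(0,t_0]\times(D\cap B)$ and vanish on $[0,t_0]\times(B\setminus D)$ and on $\{0\}\times B$, then
$$
u(\cdot,x_1)*v(\cdot,x_2)\ \le\ c\ u(\cdot,x_2)*v(\cdot,x_1)\qquad\text{on }(0,t_0].
$$
\item[(ii)] For all $y_1,y_2\in D^c\cap B^c$,
$$
K_D(\cdot,x_1,y_1)*K_D(\cdot,x_2,y_2)\ \le\ c\ K_D(\cdot,x_1,y_2)*K_D(\cdot,x_2,y_1)\qquad\text{on }(0,t_0].
$$
At each time in $(0,t_0]$, the same inequality holds for $p_D$ and a.e.\ $(y_1,y_2)\in(D\setminus B)^2$.
\end{itemize}
Under ${\bf (H_\infty)}$ all $r>0$ are allowed.
\end{thm}

The convolutions cannot be replaced by products of values at fixed times, whatever time lags are used; see Example \ref{x:lag}. Theorem \ref{t:main} comes from the next result, which allows arbitrary initial data and determines a caloric function, up to a constant, from a single function of time.

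\begin{thm}\label{t:fact}
In the setting of Theorem \ref{t:main}, let $U=D\cap B$. Let $u\ge0$ be regular caloric in $(0,t_0]\times U$ and vanish on $[0,t_0]\times(B\setminus D)$, and set
$$
A_u(s):=\int_{\R^d}u(s,y)\,k_r(y-z_0)\,dy .
$$
There is $C=C(T,a,\beta,\gamma,d)\ge1$ such that for all $t\in(0,t_0]$ and $x\in D\cap B(z_0,r/2)$,
\begin{equation}\label{e:fact}
C^{-1}u(t,x)\ \le\ P^U_t[u(0,\cdot)](x)+\int_0^t\P_x(\tau_U>t-s)\,A_u(s)\,ds\ \le\ C\,u(t,x).
\end{equation}
\end{thm}

For time-independent $u$ this gives back \cite[Theorem 1.1(i)]{KSV}; see Remark \ref{r:ell}. For L\'evy processes satisfying \eqref{e:J}, condition {\bf (H)} is also necessary for \eqref{e:fact}; see Proposition \ref{p:nec}. As an application we obtain heat kernel bounds with the same expression on both sides.

\begin{thm}\label{t:hk}
Let $T>0$. The comparison constants below depend only on $T,a,\beta,\gamma,d$.
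\begin{itemize}
\item[(i)] Assume {\bf (H)}. If $D$ is an open subset of a ball of radius $r\le1$ and $0<t\le T\Phi(r)$, then for a.e.\ $(x,y)\in D^2$ with $|x-y|>r/4$,
$$
p_D(t,x,y)\asymp j(r)\int_0^t\P_x(\tau_D>s)\,\P_y(\tau_D>t-s)\,ds .
$$
\item[(ii)] Assume ${\bf (H_\infty)}$. Let $D$ be any open set and let $t,r>0$ satisfy $t\int k_r(z)dz\le T$. Put $S^r_z(s):=\P_z(\tau_{D\cap B(z,r)}>s)$. Then for every $x\in D$ and a.e.\ $y\in D$,
\begin{align*}
p_D(t,x,y)\ \asymp\ &p_{D\cap B(x,r)}(t,x,y)+k_r(x-y)\,(S^r_x*S^r_y)(t)\\
&+\int_Dk_r(x-z)\,k_r(z-y)\,(S^r_x*S^r_z*S^r_y)(t)\,dz .
\end{align*}
\end{itemize}
\end{thm}

For $\alpha$-stable-like processes one may take $r=t^{1/\alpha}$ in (ii), for any $t>0$. The first term vanishes when $|x-y|\ge r$. Hence, in the whole off-diagonal range, $p_D$ is determined up to constants by local survival probabilities. Near the diagonal, (ii) only reduces $p_D$ to a local heat kernel.

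The form of \eqref{e:fact} is modelled on the elliptic factorizations in \cite{BKK1, KSV}, but the proof is different. It uses no Harnack inequality and no estimate of a Green function or of the free heat kernel. On the other hand, unlike \cite{CC}, it relies on symmetry. The core is Section \ref{s:abs}, where we prove an estimate for bounded generators which is uniform over all potentials. For the lower bound we split off a rank one part of the kernel, as in Nummelin's technique \cite{N}. For the upper bound we use the exponential tilting of Davies \cite{D} (see \cite{CKSt} for jump kernels), but we tilt one dyadic range of jumps at a time. The main new point, Lemma \ref{l:pert}, is that the tilted semigroup is controlled by the heat content at the same time, rather than by the principal eigenvalue.

Section \ref{s:pre} contains definitions and two elementary lemmas. In Section \ref{s:killed} we pass from bounded generators to killed processes. Theorems \ref{t:fact} and \ref{t:main} are proved in Section \ref{s:bhp}, and Theorem \ref{t:hk} in Section \ref{s:hk}. The final section discusses the sharpness of the results.

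The letters $c,c_1,c_2,\dots$ denote positive constants which, unless stated otherwise, depend only on $T,a,\beta,\gamma,d$. Their numbering restarts in each proof. We write $f\asymp g$ if $c^{-1}g\le f\le cg$. Nonnegative functions may take the value $\infty$, and $0\cdot\infty=0$. The symbol $*$ always means convolution in time, and $h^{*0}=\delta_0$.

\section{Preliminaries}\label{s:pre}

For an open set $D$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $P^D_tf(x)=\E_x[f(X_t);t<\tau_D]$. Thus $P_t^Df=0$ off $D$. The operators $P_t^D$ are symmetric and have a jointly measurable density $p_D(t,x,y)$. The L\'evy system formula states that
\begin{equation}\label{e:ls}
\E_x\sum_{0<s\le\sigma}f(s,X_{s-},X_s)=\E_x\int_0^\sigma\int_{\R^d}f(s,X_s,y)J(X_s,y)\,dy\,ds
\end{equation}
for stopping times $\sigma$ and Borel $f\ge0$ with $f(s,y,y)=0$. It shows that
$$
K_D(t,x,y):=\int_Dp_D(t,x,z)J(z,y)\,dz,\qquad t>0,\ x\in D,\ y\in D^c,
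$$
is the joint density of $(\tau_D,X_{\tau_D})$ on the event that $X$ leaves $D$ by a jump.

\begin{defn}
A Borel function $u:[0,t_0]\times\R^d\to[0,\infty]$ is regular caloric in $(0,t_0]\times U$, where $U$ is open, if
$$
u(t,x)=\E_x\big[u(t-t\wedge\tau_U,X_{t\wedge\tau_U})\big],\qquad (t,x)\in(0,t_0]\times U .
$$
\end{defn}

By the strong Markov property, $u(t,x)=P^D_tf(x)$ is regular caloric in $(0,t_0]\times U$ for every Borel $f\ge0$ and every open $U\subset D$.

Until the end of Section \ref{s:hk} we assume either that {\bf (H)} holds and $r\in(0,1]$, or that ${\bf (H_\infty)}$ holds and $r>0$.

\begin{lemma}\label{l:J}
Let $B=B(z_0,r)$. Then
\begin{align}
c^{-1}j(r)\le J(x,y)&\le c\,(r/|x-y|)^{d+\beta}j(r), && x,y\in B,\ x\ne y,\label{e:J1}\\
J(x,y)&\ge c^{-1}k_r(y-z_0), && x\in B,\ y\notin B,\label{e:J2}\\
J(x,y)&\le c\,k_r(y-z_0), && |x-z_0|\le 3r/4,\ y\notin B.\label{e:J3}
\end{align}
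\end{lemma}

\pf Under {\bf (H)} we have $j(s)\le c_1j(2s)$ for $s\le2$. This is (USC) if $s\le1/2$, and otherwise it follows from $j(1/2)\le a2^{d+\beta}j(1)\le a^42^{d+\beta}j(4)$. Together with (USC) and monotonicity this gives \eqref{e:J1}. Let $\rho=|y-z_0|\ge r$. For \eqref{e:J2} and \eqref{e:J3} we need $j(\rho)\le cj(\rho+r)$ and $j(\rho-3r/4)\le cj(\rho)$. If $\rho\le2$, use doubling with $\rho+r\le2\rho$ and $\rho-3r/4\ge\rho/4$. If $\rho>2$, use (TC). Under ${\bf (H_\infty)}$, doubling holds at all scales and suffices. \qed

\begin{lemma}\label{l:conv}
Let $h_i(s)=\int e^{s\lambda}\nu_i(d\lambda)$, $1\le i\le n$, where each $\nu_i$ is a measure on $\R$ of mass at most $1$ whose support is bounded above. Then
$$
(h_1*\cdots*h_n)(t)\le\frac{t^{n-1}}{(n-1)!}\,\max_ih_i(t),\qquad t>0 .
$$
\end{lemma}

\pf By H\"older's inequality, $h_i(s)\le h_i(t)^{s/t}$ for $0<s\le t$. Hence $\prod_ih_i(s_i)\le\max_ih_i(t)$ if $s_i>0$ and $s_1+\cdots+s_n=t$. Now integrate over this simplex. \qed

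By the spectral theorem, the lemma applies to $h(s)=\langle f,e^{sH}f\rangle$ whenever $H$ is self-adjoint and bounded above and $\|f\|_2\le1$.

\section{Some Results on Bounded Symmetric Generators}\label{s:abs}

In this section $(E,m)$ is an arbitrary probability space, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the real spaces $L^p(m)$. Let $N\ge0$ be a bounded symmetric measurable function on $E\times E$, and let $V$ be a bounded measurable function on $E$, of any sign. Define
$$
Hf(x)=\int_EN(x,y)f(y)\,m(dy)+V(x)f(x),
$$
$$
P_t=e^{tH},\qquad S_f(t)=\langle f,P_t1\rangle,\qquad Q(t)=\langle1,P_t1\rangle .
$$
The operator $H$ is bounded and self-adjoint on $L^2(m)$. It is essential that no constant below depends on $V$ or on $\sup N$. Expanding $P_t$ around $e^{tV}$ gives the absolutely convergent series
\begin{equation}\label{e:path}
\langle f,P_tg\rangle=\sum_{n\ge0}\int_{E^{n+1}}f(x_0)g(x_n)\,(e_{x_0}*\cdots*e_{x_n})(t)\prod_{i=1}^nN(x_{i-1},x_i)\prod_{i=0}^nm(dx_i),
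\end{equation}
where $e_x(s)=e^{sV(x)}$. This formula does not require $N$ to be symmetric. It shows that $P_t$ preserves positivity. In particular $\|P_tf\|_1=S_f(t)$ for $f\ge0$.

\begin{lemma}\label{l:low}
Suppose that $N\ge\eps$ for some $\eps\in(0,1]$. Then for all nonnegative $f,g\in L^2(m)$,
$$
(S_f*S_g)(t)\le 9\eps^{-1}\langle f,P_tg\rangle,\qquad 0<t\le1 .
$$
In particular, $Q*S_g\le9\eps^{-1}S_g$ on $(0,1]$.
\end{lemma}

\pf Let $H^\circ$, $P^\circ$, $S^\circ_f$, $Q^\circ$ be the objects built from the kernel $N-\eps\ge0$ and the same $V$. Then $Hf=H^\circ f+\eps\langle1,f\rangle1$. With $R:=\sum_{n\ge0}\eps^n(Q^\circ)^{*n}$, the perturbation series for this rank one perturbation reads
\begin{equation}\label{e:ren}
\langle f,P_tg\rangle=\langle f,P^\circ_tg\rangle+\eps\,(S^\circ_f*S^\circ_g*R)(t).
\end{equation}
Taking $g=1$ we get $S_f=S^\circ_f*(\delta_0+\eps Q^\circ*R)=S^\circ_f*R$. By Lemma \ref{l:conv}, as measures on $[0,1]$,
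$$
R*R=\delta_0+\sum_{n\ge1}(n+1)\eps^n(Q^\circ)^{*n}\le\delta_0+\eps Q^\circ\sum_{n\ge1}\frac{n+1}{(n-1)!}=\delta_0+3e\,\eps Q^\circ\le9R .
$$
Therefore $S_f*S_g\le9\,S^\circ_f*S^\circ_g*R$ on $(0,1]$, and \eqref{e:ren} gives the first claim. The second is the case $f=1$. \qed

The heat content $Q(t)$ can be arbitrarily small compared with the norm of $P_t$ on $L^2(m)$. The usual $L^2$ bound for a perturbed semigroup is therefore too weak for us, and the next lemma replaces it. What matters is that the dependence on $M$ is polynomial.

\begin{lemma}\label{l:pert}
Let $M\ge1$ and $b\ge0$. Let $W$ be an integral operator, not necessarily symmetric, whose kernel satisfies $|W(x,y)|\le M$, and suppose that $\langle f,Wf\rangle\le b\|f\|_2^2$ for all $f\in L^2(m)$. Then
$$
\|e^{t(H+W)}f\|_1\le12\,e^{2b}M^2\,Q(t)\,\|f\|_\infty,\qquad 0<t\le1 .
$$
\end{lemma}

\pf Replacing $H$ by $tH-\log Q(t)$ and $W$ by $tW$, we may assume that $t=1$ and $Q(1)=1$. We also assume $\|f\|_\infty\le1$. Define $\Lambda$ by
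$$
e^{\Lambda}=2M(1+Me^b),
$$
and let $\Pi$ be the spectral projection of $H$ for the interval $(\Lambda,\infty)$.

For bounded $g$, positivity gives $\|P_{1/2}g\|_2\le\|g\|_\infty\|P_{1/2}1\|_2=\|g\|_\infty$. By the spectral theorem, $\|\Pi P_{s/2}g\|_2\le e^{-(1-s)\Lambda/2}\|g\|_\infty$ for $0\le s\le1$. Since $\langle h,\Pi P_sg\rangle=\langle\Pi P_{s/2}h,\Pi P_{s/2}g\rangle$, taking the supremum over $|h|\le1$ yields
\begin{equation}\label{e:high}
\|\Pi P_sg\|_1\le e^{-(1-s)\Lambda}\|g\|_\infty,\qquad0\le s\le1 .
\end{equation}

Let $u(s)=e^{s(H+W)}f$, $v=(I-\Pi)u$ and $w=\Pi u$. We measure the two parts in different norms:
$$
v_*:=\sup_{0\le s\le1}e^{-\Lambda s}\|v(s)\|_2,\qquad w_*:=\sup_{0\le s\le1}e^{-\Lambda s}\|w(s)\|_1 .
$$
Both numbers are finite. Note that $\|Wg\|_2\le\|Wg\|_\infty\le M\|g\|_1\le M\|g\|_2$.

On the range of $I-\Pi$, the operator $H_1=H+(I-\Pi)W$ satisfies $\langle g,H_1g\rangle\le(\Lambda+b)\|g\|_2^2$, so $e^{sH_1}$ has norm at most $e^{(\Lambda+b)s}$ there. As $v'=H_1v+(I-\Pi)Ww$ and $\|v(0)\|_2\le1$, Duhamel's formula gives
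\begin{equation}\label{e:v}
v_*\le e^b(1+Mw_*).
\end{equation}
Next,
$$
w(s)=\Pi P_sf+\int_0^s\Pi P_{s-\sigma}Wu(\sigma)\,d\sigma,\qquad \|Wu(\sigma)\|_\infty\le Me^{\Lambda\sigma}(v_*+w_*).
$$
Applying \eqref{e:high}, then \eqref{e:v}, and then the definition of $\Lambda$, we get
$$
w_*\le e^{-\Lambda}\big(1+M(v_*+w_*)\big)\le e^{-\Lambda}(1+Me^b)(1+Mw_*)=\frac1{2M}+\frac{w_*}2 .
$$
Thus $w_*\le1/M$ and $v_*\le2e^b$. Finally, $\|u(1)\|_1\le e^\Lambda(v_*+w_*)\le4M^2e^b\cdot3e^b$. \qed

\begin{prop}\label{p:up}
Let $\psi:E\to[0,1]$ be measurable and write $\Delta(x,y)=\psi(y)-\psi(x)$. Suppose that, for some $L\ge1$ and all $x,y\in E$ and $\eta\in(0,1]$,
\begin{equation}\label{e:N}
L^{-1}\le N(x,y)\le L\,|\Delta(x,y)|^{-L},\qquad\int_E\big(\eta\wedge|\Delta(x,z)|\big)^2N(x,z)\,m(dz)\le L\,\eta^{1/L}.
\end{equation}
There is $c=c(L)$ such that
$$
\langle f,P_tg\rangle\le c\,(S_f*S_g)(t),\qquad0<t\le1,
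$$
whenever $f,g\in L^2(m)$ are nonnegative, $f$ vanishes off $\{\psi=0\}$ and $g$ vanishes off $\{\psi=1\}$.
\end{prop}

\pf Fix $t\in(0,1]$. The integrands in \eqref{e:path} define a finite measure $\mu$ on the set of finite sequences $(x_0,\dots,x_n)$, of total mass $\langle f,P_tg\rangle$. For $l=0,1,2,\dots$ let $\eta_l=2^{-l}$ and
$$
\Delta_l=\Delta\,\1_{\{\eta_l/2<|\Delta|\le\eta_l\}},\qquad Y_l=\sum_{i=1}^n\Delta_l(x_{i-1},x_i).
$$
Then $\sum_lY_l=\psi(x_n)-\psi(x_0)=1$, $\mu$-a.e. Put $\kappa=1/(4L)$, $c_1=1-2^{-\kappa}$ and $\theta_l=\eta_l^{-2\kappa}$. Since $\sum_lc_1\eta_l^\kappa=1$, for $\mu$-a.e.\ sequence there is an $l$ with $Y_l\ge c_1\eta_l^\kappa$. By Markov's inequality,
\begin{equation}\label{e:union}
\langle f,P_tg\rangle\le\sum_{l\ge0}\frac1{\cosh(c_12^{\kappa l})-1}\int\big(\cosh(\theta_lY_l)-1\big)\,d\mu .
\end{equation}

Fix $l$ and a sign. Let $W$ be the operator with kernel $(e^{\pm\theta_l\Delta_l}-1)N$, and let $\wt P_s=e^{s(H+W)}$. Formula \eqref{e:path} for the kernel $e^{\pm\theta_l\Delta_l}N$ shows that
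$$
\int\big(e^{\pm\theta_lY_l}-1\big)\,d\mu=\langle f,(\wt P_t-P_t)g\rangle .
$$
We check the assumptions of Lemma \ref{l:pert}. Since $|\theta_l\Delta_l|\le1$, the kernel of $W$ is bounded in absolute value by $M_l:=2L\,2^{(l+1)L}$. Since $\Delta_l$ is antisymmetric, the symmetric part of this kernel is $(\cosh(\theta_l\Delta_l)-1)N$, which lies between $0$ and $\theta_l^2\Delta_l^2N$. By \eqref{e:N}, its integral in either variable is at most $\theta_l^2L\eta_l^{1/L}=L$. Schur's test gives $\langle h,Wh\rangle\le L\|h\|_2^2$. So Lemma \ref{l:pert} applies with $M=M_l$ and $b=L$.

Two applications of Duhamel's formula give
$$
\wt P_t-P_t=\int_0^tP_sWP_{t-s}\,ds+\int_0^t\int_0^{t-s}P_sW\wt P_\sigma WP_{t-s-\sigma}\,d\sigma\,ds .
$$
We have $\|WP_sg\|_\infty\le M_lS_g(s)$, and hence $\|W\wt P_\sigma WP_sg\|_\infty\le12e^{2L}M_l^4Q(\sigma)S_g(s)$ by Lemma \ref{l:pert}. As $|\langle f,P_sh\rangle|\le S_f(s)\|h\|_\infty$, we obtain
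$$
|\langle f,(\wt P_t-P_t)g\rangle|\le M_l\,(S_f*S_g)(t)+12e^{2L}M_l^4\,(S_f*Q*S_g)(t)\le c_2(L)\,M_l^4\,(S_f*S_g)(t),
$$
where the last step is Lemma \ref{l:low}. Average over the two signs and insert the result in \eqref{e:union}. This proves the proposition, because $\sum_lM_l^4/(\cosh(c_12^{\kappa l})-1)$ is finite and depends only on $L$. \qed

\section{Estimates for the Killed Semigroup}\label{s:killed}

In this section and the next, $B=B(z_0,r)$, $t_0=T\Phi(r)$, and $U$ is an open subset of $B$. We write
$$
\tau=\tau_U,\qquad S_x(t)=\P_x(\tau>t),\qquad (f,g)=\int fg\,dx .
$$

\begin{prop}\label{p:killed}
Let $f,g\ge0$ be bounded Borel functions vanishing off $U$, and let $0<t\le t_0$. Then
\begin{equation}\label{e:klow}
(f,P^U_tg)\ge c^{-1}j(r)\int_0^t(f,P^U_s1)\,(g,P^U_{t-s}1)\,ds .
\end{equation}
If the sets $\{f>0\}$ and $\{g>0\}$ are at distance at least $r/4$, then also
\begin{equation}\label{e:kup}
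(f,P^U_tg)\le c\,j(r)\int_0^t(f,P^U_s1)\,(g,P^U_{t-s}1)\,ds .
\end{equation}
\end{prop}

\pf We may assume that $f\not\equiv0$. Fix a compact set $F\subset U$. For integers $n\ge j(r)$ put $J_n=J\wedge n$, with $J_n=n$ on the diagonal. On $L^2(B)$, viewed as the functions in $L^2(\R^d)$ which vanish off $B$, consider the bounded form
$$
\sE_n(h,h)=\frac12\iint(h(x)-h(y))^2J_n(x,y)\,dx\,dy+n\int_{B\setminus F}h^2\,dx,
$$
and let $P^{(n)}_t$ be its semigroup. Then $P^{(n)}_{t_0s}=e^{sH}$, where $H$ is as in Section \ref{s:abs} with
$$
E=B,\qquad m(dx)=\frac{dx}{|B|},\qquad N=\frac{T\,J_n}{j(r)},\qquad V(x)=-t_0\int_{\R^d}J_n(x,y)\,dy-t_0n\1_{B\setminus F}(x).
$$
Let $\psi(x)=1\wedge\big(4r^{-1}{\rm dist}(x,\{f>0\})\big)$, so that $|\Delta(x,y)|\le4|x-y|/r$. By \eqref{e:J1} we have $c_1^{-1}\le N\le c_1|\Delta|^{-d-\beta}$ and
$$
\int_B(\eta\wedge|\Delta(x,y)|)^2N(x,y)\,m(dy)\le c_2\int_{\R^d}(\eta\wedge4|z|)^2|z|^{-d-\beta}dz=c_3\eta^{2-\beta}.
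$$
So \eqref{e:N} holds with $L=L(T,a,\beta,\gamma,d)$. Since $1/(t_0|B|)=j(r)/T$, Lemma \ref{l:low} and Proposition \ref{p:up} give \eqref{e:klow} and \eqref{e:kup} with $P^{(n)}$ in place of $P^U$ and $\1_B$ in place of $1$. The constants do not depend on $n$ or $F$.

To pass to the limit we use the monotone convergence theorem for forms \cite{Si}: if nonnegative closed forms, not necessarily densely defined, increase, then their limit is closed and their semigroups converge strongly to its semigroup at each positive time. Here a semigroup is set equal to zero on the orthogonal complement of the form domain. The forms $\sE_n$ increase to the restriction of $\sE$ to $\{h\in\sF:h=0\text{ a.e.\ off }F\}$. The forms $\sE(h,h)+n\int_{F^c}h^2dx$ on $\sF$ increase to the same limit. Applying the Feynman--Kac formula to the latter, we conclude that $P^{(n)}_th$ converges in $L^2$ to
$$
\E_x\Big[h(X_t);\int_0^t\1_{F^c}(X_s)\,ds=0\Big]=\E_x\big[h(X_t);\,X_s\in F\text{ for all }s<t\big].
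$$
The equality holds because $F^c$ is open and the paths are right continuous. By dominated convergence, both inequalities hold for this semigroup.

Finally, take compact sets $F_i\uparrow U$ with $F_i\subset{\rm int}\,F_{i+1}$. By quasi-left continuity, $\tau_{{\rm int}F_i}\uparrow\tau$ and $X_t=X_{t-}$ a.s. Hence the events $\{X_s\in F_i\text{ for all }s<t\}$ increase a.s.\ to $\{t<\tau\}$, and monotone convergence finishes the proof. \qed

We need a pointwise version. For nonnegative Borel functions $h$ and $w$ on $(0,t_0]\times U$, put
$$
Gh(t,x):=\E_x\int_0^{t\wedge\tau}h(t-s,X_s)\,ds,\qquad\overline w(t):=j(r)\int_Uw(t,y)\,dy .
$$

\begin{lemma}\label{l:pt}
Let $w(t,x)=P^U_tg(x)+Gh(t,x)$ with Borel $g,h\ge0$, and let $0<t\le t_0$.
\begin{itemize}
\item[(a)] For every $x\in U$ we have $w(t,x)\ge c^{-1}(S_x*\overline w)(t)$.
\item[(b)] If $g$ and all $h(s,\cdot)$ vanish on $B(z_0,3r/4)$, then $w(t,x)\le c\,(S_x*\overline w)(t)$ for every $x\in U\cap B(z_0,r/2)$.
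\end{itemize}
\end{lemma}

\pf By monotone convergence we may assume that $g$ and $h$ are bounded. By symmetry,
$$
\overline w(t)=j(r)\Big((g,P^U_t1)+\int_0^t\big(h(\sigma,\cdot),P^U_{t-\sigma}1\big)\,d\sigma\Big).
$$
Let $f\ge0$ be bounded and vanish off $U$; in case (b), let it also vanish off $B(z_0,r/2)$. Apply Proposition \ref{p:killed} to $f,g$ at time $t$ and to $f,h(\sigma,\cdot)$ at time $t-\sigma$, integrate in $\sigma$, and add. This gives the asserted inequalities integrated against $f$. So for each $t$ they hold for a.e.\ $x$.

Now fix $t$ and $x$, and let $(\sG_s)$ be the filtration of $X$. Put
$$
Z=g(X_t)\1_{\{t<\tau\}}+\int_0^{t\wedge\tau}h(t-s,X_s)\,ds .
$$
By the Markov property, $w(t-\eps,X_\eps)\1_{\{\eps<\tau\}}$ differs from $\E_x[Z\,|\,\sG_\eps]$ by at most $\eps\sup h$. By backward martingale convergence and Blumenthal's zero-one law, it tends in probability to $\E_xZ=w(t,x)$ as $\eps\downarrow0$. The same argument applies to the function $(S_x*\overline w)(t)=G\overline w(t,x)$. Since $X_\eps$ has a density, the inequalities hold at $(t-\eps,X_\eps)$ with probability tending to $1$. Letting $\eps\downarrow0$ proves them at $(t,x)$. \qed

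\section{Uniform Parabolic Boundary Harnack Principle}\label{s:bhp}

We first treat the contribution of the data outside $B$. The proof uses the classical approximation of an excessive function by potentials, so we need not know whether $X$ can leave $B$ continuously.

\begin{lemma}\label{l:ext}
Let $\varphi\ge0$ be a Borel function on $[0,t_0]\times\R^d$ which vanishes on $[0,t_0]\times B$, and let $w(t,x)=\E_x[\varphi(t-\tau,X_\tau);\tau\le t]$. With $A_\varphi(s)=\int\varphi(s,y)k_r(y-z_0)dy$, we have
$$
w(t,x)\asymp\big(S_x*(\overline w+A_\varphi)\big)(t),\qquad0<t\le t_0,\ x\in U\cap B(z_0,r/2).
$$
\end{lemma}

\pf By monotone convergence we may assume that $\varphi$ is bounded. For a Borel set $F\subset B$, formula \eqref{e:ls} gives
$$
\E_x[\varphi(t-\tau,X_\tau);\tau\le t,\,X_{\tau-}\in F]=\E_x\int_0^{t\wedge\tau}\1_F(X_s)\int_{B^c}\varphi(t-s,y)J(X_s,y)\,dy\,ds .
$$
Let $B'$ be the closure of $B(z_0,3r/4)$. Taking $F=B$ and $F=B'$, and using \eqref{e:J2} and \eqref{e:J3} respectively, we get
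\begin{equation}\label{e:jump}
w(t,x)\ge c_1^{-1}(S_x*A_\varphi)(t),\qquad\E_x[\varphi(t-\tau,X_\tau);\tau\le t,\,X_{\tau-}\in B']\le c_1(S_x*A_\varphi)(t).
\end{equation}

For $\eps>0$ let $h_\eps(t,x)=\eps^{-1}\E_x[\varphi(t-\tau,X_\tau);\tau\le t\wedge\eps]$. By the Markov property at time $s$ and Tonelli's theorem, for every Borel set $F$ and every $x\in U$,
\begin{equation}\label{e:approx}
G(h_\eps\1_F)(t,x)=\E_x\Big[\varphi(t-\tau,X_\tau)\,\frac1\eps\int_{(\tau-\eps)^+}^{\tau}\1_F(X_s)\,ds;\ \tau\le t\Big].
\end{equation}
In particular $Gh_\eps\uparrow w$ on $(0,t_0]\times U$ as $\eps\downarrow0$. Lemma \ref{l:pt}(a) and monotone convergence give $w(t,x)\ge c_2^{-1}(S_x*\overline w)(t)$. Together with \eqref{e:jump}, this proves the lower bound.

For the upper bound write $Gh_\eps=G(h_\eps\1_{U\setminus B'})+G(h_\eps\1_{B'})$. The first term is at most $w$ on all of $(0,t_0]\times U$. Hence Lemma \ref{l:pt}(b) bounds it by $c_2(S_x*\overline w)(t)$ for $x\in U\cap B(z_0,r/2)$. For the second term, note that $B'$ is closed. So if $X_{\tau-}\notin B'$, the time average in \eqref{e:approx} with $F=B'$ vanishes for all small $\eps$. By bounded convergence and \eqref{e:jump},
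$$
\limsup_{\eps\downarrow0}G(h_\eps\1_{B'})(t,x)\le c_1(S_x*A_\varphi)(t).
$$
Adding the two bounds completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:fact}.} Let $\varphi=u\1_{B^c}$, let $w$ be as in Lemma \ref{l:ext}, and let $w_0(t,x)=P^U_t[u(0,\cdot)](x)$. Since $u$ is regular caloric and vanishes on $[0,t_0]\times(B\setminus U)$,
$$
u=w_0+w\quad\text{on }(0,t_0]\times U,\qquad A_u=\overline{w_0}+\overline w+A_\varphi .
$$
By Lemma \ref{l:pt}(a), $w_0\asymp w_0+S_x*\overline{w_0}$. Adding the estimate of Lemma \ref{l:ext} gives \eqref{e:fact}. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Let $U=D\cap B$.

(i) By Theorem \ref{t:fact}, $u(\cdot,x_i)\asymp S_{x_i}*A_u$ and $v(\cdot,x_i)\asymp S_{x_i}*A_v$ on $(0,t_0]$. Convolution of nonnegative functions is monotone, commutative and associative. Hence
$$
u(\cdot,x_1)*v(\cdot,x_2)\le C^2\,S_{x_1}*S_{x_2}*A_u*A_v\le C^4\,u(\cdot,x_2)*v(\cdot,x_1).
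$$

(ii) Fix $y\in D^c\cap B^c$, and let $g=J(\cdot,y)\1_D$ and $u(t,x)=P^D_tg(x)$. Then $u(t,x)=K_D(t,x,y)$ for $t>0$ and $x\in D$. Let $x\in D\cap B(z_0,r/2)$. By \eqref{e:J2}, $P^U_tg(x)\ge c^{-1}k_r(y-z_0)S_x(t)$. For an upper bound, apply \eqref{e:J3} to the part of $g$ on $B(z_0,3r/4)$ and Lemma \ref{l:pt}(b) to the rest. This gives
$$
P^U_tg(x)\le c\,k_r(y-z_0)S_x(t)+c\,(S_x*A_u)(t).
$$
Theorem \ref{t:fact} now shows that
$$
K_D(\cdot,x,y)\asymp S_x*\mu_y\quad\text{on }(0,t_0],\qquad\text{where }\ \mu_y(ds):=k_r(y-z_0)\delta_0(ds)+A_u(s)\,ds .
$$
The measure $\mu_y$ does not depend on $x$, so the inequality for $K_D$ follows as in (i). For $p_D$, apply (i) to $u=P^D_t\1_{F_1}$ and $v=P^D_t\1_{F_2}$ with arbitrary Borel sets $F_1,F_2\subset D\setminus B$. This gives the inequality integrated over $F_1\times F_2$, and hence almost everywhere. \qed

\begin{remark}\label{r:ell}{\rm
For the processes of \cite{KSV} one has $p_{\R^d}(\Phi(r)/2,\cdot,\cdot)\le cr^{-d}$ and $\sup_z\E_z\tau_B\le c\Phi(r)$ for $r\le1$, with $c$ depending on the process; see \cite[Proposition 2.2 and Lemma 3.1]{CKS2}. Let $u\ge0$ be regular harmonic in $U$ and vanish on $B\setminus U$. By the Markov property, $\E_x\tau\asymp\E_x[\tau\wedge\Phi(r)]$ and
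$$
P^U_{\Phi(r)}u(x)\le c\,\P_x(\tau>\Phi(r)/2)\,r^{-d}\int_Uu(y)\,dy\le c\,\E_x[\tau]\,j(r)\int_Uu(y)\,dy .
$$
So \eqref{e:fact} at $t=\Phi(r)$ becomes $u(x)\asymp\E_x[\tau]\int u(y)k_r(y-z_0)dy$, which implies \cite[Theorem 1.1(i)]{KSV}.}
\end{remark}

\section{Dirichlet Heat Kernel Estimates}\label{s:hk}

\noindent{\bf Proof of Theorem \ref{t:hk}.} Part (i) is Proposition \ref{p:killed} with $U=D$, applied to indicator functions of Borel sets at distance at least $r/4$.

For (ii), write $k=k_r$, $k^x=k(x-\cdot)$ and $\|k\|=\int k(z)dz$. Under ${\bf (H_\infty)}$ the function $j$ is doubling. Hence $k_{r/4}\asymp k$, $\Phi(r/4)\asymp\Phi(r)$, and
\begin{equation}\label{e:k}
k(z+w)\asymp k(z)\quad\text{for }|w|\le r,\qquad\int k(x-z)k(z-y)\,dz\le c_1\|k\|\,k(x-y).
\end{equation}
The last inequality holds because $|x-z|\vee|z-y|\ge|x-y|/2$. It is the direct jump property used in \cite{KS}. Since $\|k\|\ge1/\Phi(r)$, we have $t\le T\Phi(r)$. So Theorem \ref{t:fact} is available on $(0,t]$ for both radii $\rho=r$ and $\rho=r/4$. Define
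$$
\Gamma_{x,y}(s):=(k^y,P^D_sk^x),\qquad x,y\in\R^d .
$$
Theorem \ref{t:fact} for the function $P^D_sk^x$ and the ball $B(y,\rho)$, evaluated at the centre, gives
\begin{equation}\label{e:step}
P^D_sk^x(y)\asymp k(x-y)S^\rho_y(s)+(S^\rho_y*\Gamma_{x,y})(s),\qquad 0<s\le t,\ x\in\R^d,\ y\in D .
\end{equation}
Next apply Theorem \ref{t:fact} to $P^D_sf$, $f\ge0$, and the ball $B(x,r)$. By symmetry,
$$
P^D_tf(x)\asymp P_t^{D\cap B(x,r)}f(x)+\int_Df(y)\int_0^tS^r_x(t-s)\,P^D_sk^x(y)\,ds\,dy .
$$
Combining this with \eqref{e:step} for $\rho=r$, we get for a.e.\ $y\in D$ that
$$
p_D(t,x,y)\asymp p_{D\cap B(x,r)}(t,x,y)+k(x-y)(S^r_x*S^r_y)(t)+(S^r_x*S^r_y*\Gamma_{x,y})(t).
$$
It remains to prove that
\begin{equation}\label{e:Gamma}
\Gamma_{x,y}(s)\asymp\int_Dk(x-z)k(z-y)S^r_z(s)\,dz,\qquad0<s\le t .
\end{equation}
The lower bound follows by integrating \eqref{e:step}, with $\rho=r$ and with $z$ in place of $y$, against $k(z-y)dz$.

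For the upper bound we introduce the local heat contents
$$
Q_w(s):=\frac1{|B(w,r/2)|}\int_{B(w,r/2)}\P_z(\tau_{D\cap B(w,r/2)}>s)\,dz,\qquad w\in\R^d .
$$
They are of the form required in Lemma \ref{l:conv}. If $|z-w|<r/4$ then $B(z,r/4)\subset B(w,r/2)$, and if $|z-w|<r/2$ then $B(w,r/2)\subset B(z,r)$. Therefore
\begin{equation}\label{e:avg}
\int_{B(w,r/4)}S^{r/4}_z(s)\,dz\le|B(0,r/2)|\,Q_w(s)\le\int_{B(w,r/2)}S^r_z(s)\,dz .
\end{equation}
Integrating \eqref{e:step} as before, now with $\rho=r/4$, we get
$$
\Gamma_{x,y}\le c_2\int k(z-y)\,S^{r/4}_z*\big(k(x-z)\delta_0+\Gamma_{x,z}\big)\,dz\qquad\text{on }(0,t].
$$
By \eqref{e:k}, each of $k(z-y)$, $k(x-z)$ and $\Gamma_{x,z}$ changes by a bounded factor when $z$ is replaced by $w\in B(z,r/4)$. Averaging over such $w$ and using the first inequality in \eqref{e:avg} gives
$$
\Gamma_{x,y}\le c_3\int k(w-y)\,Q_w*\big(k(x-w)\delta_0+\Gamma_{x,w}\big)\,dw\qquad\text{on }(0,t],
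$$
for all $x,y\in\R^d$. We iterate this inequality. Since $Q_w\le1$ and $\Gamma_{x,w}\le j(r)\|k\|$, the remainder after $n$ steps is at most $j(r)\|k\|(c_3\|k\|t)^n/n!$, which tends to $0$. Hence
$$
\Gamma_{x,y}(s)\le\sum_{n\ge1}c_3^n\int k(x-w_1)k(w_1-w_2)\cdots k(w_n-y)\,(Q_{w_1}*\cdots*Q_{w_n})(s)\,dw_1\cdots dw_n .
$$
By Lemma \ref{l:conv} the convolution is at most $\frac{s^{n-1}}{(n-1)!}\sum_{i=1}^nQ_{w_i}(s)$. In the $i$-th term, integrate out all variables except $w_i$ by means of \eqref{e:k}. As $s\|k\|\le T$, we obtain
$$
\Gamma_{x,y}(s)\le\sum_{n\ge1}\frac{n\,c_3^n(c_1T)^{n-1}}{(n-1)!}\int k(x-w)k(w-y)\,Q_w(s)\,dw .
$$
The series converges. The second inequality in \eqref{e:avg} and \eqref{e:k} now give the upper bound in \eqref{e:Gamma}. \qed

\section{Remarks on {\bf (H)} and on the Convolution}

We first show that {\bf (H)} cannot be weakened in Theorem \ref{t:fact}.

\begin{prop}\label{p:nec}
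Let $X$ be a symmetric pure jump L\'evy process whose kernel $J(x,y)=J(y-x)$ satisfies \eqref{e:J}. If \eqref{e:fact} holds with $T=1$ and a single constant $C$ for all $r\in(0,1]$ and all $D$, $z_0$ and $u$, then {\bf (H)} holds.
\end{prop}

\pf The constants in this proof depend on $C,\gamma,d$. Fix $r\le1$, and let $D=\R^d$, $B=B(0,r)$, $\tau=\tau_B$ and $\ell=\int_{|z|>2r}J(z)dz$. Let $Y$ be $X$ with its jumps larger than $2r$ removed, and let $\sigma$ be the exit time of $Y$ from $B$. The first removed jump occurs at an exponential time of rate $\ell$, independent of $Y$, and any such jump from $B$ leaves $B$. Hence $\P_x(\tau>s)\le e^{-\ell s}$. The function
$$
u(t,x):=\E_x\big[e^{-\ell(t-\tau)};\tau\le t,\ |X_\tau|\le3r\big]
$$
is regular caloric in $(0,\Phi(r)]\times B$ and vanishes on $\{0\}\times B$. For $x\in B$,
$$
e^{\ell t}u(t,x)=\P_x(\sigma\le t)+\E_x\int_0^{t\wedge\sigma}\int_{|z|>2r}\1_{\{|Y_s+z|\le3r\}}J(z)\,dz\,ds .
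$$
For $t\le\Phi(r)$ the right side is at most $1+3^d\gamma$. Off $B$ we have $u(t,x)=e^{-\ell t}\1_{\{|x|\le3r\}}$. Thus $A_u(s)\le c_1e^{-\ell s}/\Phi(r)$, and \eqref{e:fact} gives
$$
\P_0(\sigma\le t)\le e^{\ell t}u(t,0)\le c_2t/\Phi(r),\qquad t\le\Phi(r),
$$
with $c_2\ge1$. Taking $t=\Phi(r)/(2c_2)$ we see that $\E_0\sigma\ge\Phi(r)/(4c_2)$. On the other hand, optional stopping of the martingale $|Y_t|^2-t\int_{|z|\le2r}|z|^2J(z)dz$ gives $\E_0[\sigma]\int_{|z|\le2r}|z|^2J(z)dz\le9r^2$. So, for some $c_3\ge1$,
$$
I(r):=\int_0^rs^{d+1}j(s)\,ds\le c_3r^{d+2}j(r),\qquad r\le1 .
$$
This means that $I(r)\le c_3rI'(r)$ a.e., so $r^{-1/c_3}I(r)$ is non-decreasing on $(0,1]$. For $\rho\le r\le1$ we get
$$
\frac{\rho^{d+2}j(\rho)}{d+2}\le I(\rho)\le c_3(\rho/r)^{1/c_3}r^{d+2}j(r),
$$
which is (USC) with $\beta=2-1/c_3$.

For (TC), take $z_0=0$, $r=1/2$, a unit vector $e$, $x=-\frac3{16}e$, $D=B(x,\frac1{32})$ and $F=B(\rho e,\frac1{32})$ with $\rho\ge\frac9{16}$. Let $u(t,z)=\P_z(\tau_D\le t,X_{\tau_D}\in F)$. By \eqref{e:fact} and \eqref{e:ls}, for $0<t\le\Phi(1/2)$,
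$$
C^{-1}|F|\,j(\rho+\tfrac1{32})\,\E_x[\tau_D\wedge t]\le u(t,x)\le\gamma|F|\,j(\rho+\tfrac18)\,\E_x[\tau_D\wedge t].
$$
Thus $j(s)\le C\gamma\,j(s+\frac3{32})$ for $s\ge1$, and (TC) follows by iteration. \qed

We end by showing that Theorem \ref{t:main}(i) has no counterpart with ordinary products.

\begin{example}\label{x:lag}{\rm
Let $X$ be the rotationally symmetric $\alpha$-stable process, $z_0=0$ and $r=1$. There are no times $t_1,t_2,t_3,t_4\in(0,t_0]$ and constant $c$ such that
\begin{equation}\label{e:false}
u(t_1,x_1)\,v(t_2,x_2)\le c\,u(t_3,x_2)\,v(t_4,x_1)
\end{equation}
for all $D,u,v,x_1,x_2$ as in Theorem \ref{t:main}(i). Indeed, for $D\subset B(0,1)$ and an interval $I\subset(0,\infty)$, the function $u_I(t,x)=\P_x(t-\tau_D\in I,\,|X_{\tau_D}|>2)$ is admissible, and by \eqref{e:ls}
$$
u_I(t,x)\asymp\int_0^t\1_I(t-s)\,\P_x(\tau_D>s)\,ds,\qquad x\in D .
$$
Let $v=u_{(0,\infty)}$. First take $D=B(0,\eps)$ and $x_1=x_2=0$. If $t_3<t_1$, then $u=u_{(t_3,\infty)}$ makes the right side of \eqref{e:false} zero and the left side positive. If $t_3>t_1$, take $u=u_{(0,t_1)}$. As $\eps\to0$ the left side is of order $\eps^{2\alpha}$, while the right side is at most $c\,\P_0(\tau_D>t_3-t_1)$, which decays faster than any power of $\eps$. So $t_3=t_1$. Interchanging the roles of $u$ and $v$ gives $t_4=t_2$.

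Now let $x_2=-x_1$, $|x_1|=1/4$, $D=B(x_1,\eps)\cup B(x_2,1/8)$ and $u=u_{(t_1-\eps^\alpha,\infty)}$. The mean exit time from $B(x_1,\eps)$ and the probability of leaving it by a jump into $B(x_2,1/8)$ are both of order $\eps^\alpha$, so $\E_{x_1}\tau_D\asymp\eps^\alpha$. Hence $u(t_1,x_1)$, $u(t_1,x_2)$ and $v(t_2,x_1)$ are of order $\eps^\alpha$, while $v(t_2,x_2)$ is of order $1$. This contradicts \eqref{e:false} as $\eps\to0$.}
\end{example}

\end{document}
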